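# Optimal Time Bounds for Deterministic and Zero-Error Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the metric $k$-median problem on $n$ weighted points. Mettu and Plaxton gave a randomized algorithm that finds a constant-factor approximation with high probability. It runs in optimal $O(nk)$ time when $\log n\le k\le n/\log^2 n$ and the weights and distances are polynomially bounded. We remove all of these restrictions, along with the possibility of error: our Las Vegas algorithm always returns a constant-factor approximation, and takes $O(nk)$ time in expectation and with high probability.

We also determine what can be achieved without randomness. For every $\Delta\ge\max\{k,2\}$, the best approximation ratio of a deterministic $O(n\Delta)$-time algorithm is $\Theta(1+\log n/\log\Delta)$. In particular, a constant ratio is attainable deterministically in $O(nk)$ time whenever $k=n^{\Omega(1)}$. The best previous deterministic ratio, due to Costa and Farokhnejad, was $O(\log(n/k))$ in $\tilde O(nk)$ time. Our main tool is a technique that we call *list refinement*. All of the results extend to the $k$-means objective.

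## 1 Introduction

Clustering algorithms are often applied to data sets so large that only a small fraction of the interpoint distances can be examined. A standard formulation is the *$k$-median problem*, in which we choose $k$ of the $n$ input points as centers so as to minimize the total weighted distance from the points to their nearest centers. Mettu and Plaxton [16] showed that a constant-factor approximation requires $\Omega(nk)$ time. They matched this bound, over a wide range of parameters, by *successive sampling*: draw about $k$ random points, discard the part of the input that they serve best, and repeat.

A random sample is useful here because it tends to land in the balls that hold a large share of the points. We show that it suffices to find a small set that comes *near* every such ball, where the share is measured by counting points and ignoring their weights. We call such a set a *net*. The main task is then to compute nets quickly and without error.

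The natural deterministic approach divides the input into blocks, summarizes each block by a few representatives, and repeatedly merges the summaries. Each merge loses some accuracy, and the losses accumulate. In list refinement, the representatives serve only to suggest pairs of input points that may be close. We measure the suggested distances exactly and choose the next representatives afresh. The error therefore does not grow with the number of merges.

### 1.1 Comparison to $k$-means

The $k$-means objective charges each point its squared distance to the nearest center. To cover both objectives, we fix a positive integer $p$ and charge the $p$th power of the distance. Hidden constants depend only on $p$, and a reader interested in $k$-median may take $p=1$ throughout. The usual initialization of the $k$-means heuristic, $k$-means++ [1], takes $O(nk)$ time and has expected ratio $O(\log k)$. Our Las Vegas algorithm has the same asymptotic expected running time and attains a constant ratio on every execution.

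### 1.2 Our Results

The following results hold for every $k$, for arbitrary nonnegative weights, and for arbitrary metrics. For an integer $\Delta\ge\max\{k,2\}$, let
$$L=1+\frac{\log n}{\log\Delta}.$$

Our main result (Theorem 5) is a deterministic $O(L^p)$-approximate algorithm that runs in $O(n\Delta)$ time. We also show that every deterministic algorithm that examines at most $n\Delta$ distances has ratio $\Omega(L^p)$ (Theorem 6). Thus, for $k\ge2$, the optimal deterministic ratio for $k$-median is
$$\Theta\left(\frac{\log n}{\log k}\right)\ \text{in } O(nk)\text{ time},\qquad \Theta\left(\frac{\log n}{\log k+\log\log n}\right)\ \text{in } nk\log^{\Theta(1)}n\text{ time}.$$
The second bound answers Question 1 of Costa and Farokhnejad [10].

Theorem 5 also gives a randomized algorithm that is $O(1)$-approximate on every execution. Its running time is $O(nk)$ in expectation and with probability $1-e^{-\Omega(n^{1/8})}$, matching the $\Omega(nk)$ lower bound of [16].

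We develop list refinement in Sections 2 and 3 and use it to compute nets in Section 4. Section 5 gives a quadratic-time $O(1)$-approximate algorithm whose running time does not depend on the weights or distances. In Section 6 we use nets to reduce the input to $O(\sqrt{nk})$ points and apply the quadratic-time algorithm. Section 7 contains the lower bound.

### 1.3 Problem Definitions

We largely follow the terminology of [16]. The input is a set $U$ of $n$ points, a metric $d$ on $U$, nonnegative weights $w$, and an integer $k$ with $1\le k\le n$. We write $d(x,X)=\min_{y\in X}d(x,y)$ and $w(X)=\sum_{x\in X}w(x)$. The *ball* $B(o,\rho)$, for $o\in U$ and $\rho\geq 0$, is the set of points at distance at most $\rho$ from $o$.

A *$k$-configuration* is a nonempty set of at most $k$ points. We let
$$cost(X,Y)=\sum_{y\in Y}w(y)\,d(y,X)^p,\qquad cost(X)=cost(X,U).$$
An algorithm is *$a$-approximate* if it returns a $k$-configuration whose cost is at most $a$ times the minimum. An *assignment* is a map $\sigma:U\to U$, and its cost is $c(\sigma)=\sum_x w(x)\,d(x,\sigma(x))^p$.

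Distance queries, arithmetic operations, and comparisons take unit time. So does drawing a uniformly random integer from a range of size at most $n$. Distances and weights are only added, multiplied, and compared. We use deterministic linear-time selection freely, and break ties arbitrarily.

Let $P$ be a nonempty multiset of points. We treat copies of a point as distinct *elements*. For a positive integer $q$, a set $S$ of points of $P$ is a *$(q,\lambda)$-net* of $P$ if
$$d(o,S)\le\lambda\rho\quad\text{whenever } B(o,\rho)\text{ contains at least }|P|/q\text{ elements of }P.$$

### 1.4 Previous Work

For polynomially bounded weights and distances, the Monte Carlo algorithm of Mettu and Plaxton [16] takes $O(n(k+\log n)+k^2\log^2n)$ time. For unweighted inputs, Feldman and Langberg [12, Theorem 15.1] state a bound of $O(nk+k^2+\log^2(1/\delta)\log^2n)$ with failure probability $\delta$. For unweighted inputs and $k=1$, Chang [7] gives a linear-time Las Vegas $(2+\varepsilon)$-approximation. We know of no earlier Las Vegas constant-factor approximation in $O(nk)$ time for general $k$.

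Guha *et al.* [14] give a deterministic $\tilde O(nk)$-time algorithm with polylogarithmic ratio. Here $\tilde O$ hides factors polylogarithmic in $n$ and in the ratio of the largest distance to the smallest. Costa and Farokhnejad [10] improve the approximation ratio to $O(\log(n/k))$, and to $O(\log^2(n/k))$ for $k$-means. They also prove a lower bound of $\Omega(\log n/(\log\Delta+\log\log n))$ for $k$-median in time $O(n\Delta)$. For $k=\sqrt n$, for example, these results leave a gap between $\Omega(1)$ and $O(\log n)$.

For $k=1$, Chang determines the best deterministic ratio in $O(n^{1+\varepsilon})$ time [5, 6] and proves an $\Omega(\log n)$ lower bound for $O(n)$ queries [8]. Our lower bound uses the adversary of [8]. Narayanan [19] deterministically approximates the smallest ball containing a fixed constant fraction of the points, which corresponds to computing nets with constant $q$. Forster *et al.* [13] give fast deterministic algorithms for metrics presented as sparse graphs.

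When any polynomial running time is allowed, small constant ratios are known: $2+\varepsilon$ [9] and, in recent preprints, less than $2$ [3] and $1+2/e+\varepsilon$ [20]. We do not compete with these constants.

Our nets are a variant of the density nets of Chan, Dinitz, and Gupta [4]. We credit the other tools that we borrow where they are used.

## 2 List Refinement

Let $P$ be a multiset of $m$ elements, and let $t$ be a positive integer with $m\ge2t$. Our first goal is to find at most $m/t$ points that come near every ball containing $2t$ elements. This is easy in $O(m^2)$ time. List refinement saves a factor of $t$ when $t\le m^{1/4}$.

We use the following definitions.

- A ***list*** is a set of elements of $P$, together with an element of $P$ called its ***owner***. Its ***radius*** is the largest distance from the owner to a member.
- The ***$t$-list of $x$ drawn from $Y$*** has owner $x$ and consists of the $t$ elements of $Y$ nearest to $x$, or all of $Y$ if $|Y|<t$. The elements of $Y$ are its ***candidates***. It is ***full*** if it has $t$ members.
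- To ***pack*** a collection of lists, scan them in nondecreasing order of radius, and keep each list that is disjoint from those already kept. The owners of the kept lists are the ***pivots***.

Packing is a standard greedy procedure (see, e.g., [4]). After $O(m)$ initialization, it takes $O(N(s+\log N))$ time on $N$ lists of size $s$.

**Lemma 2.1** *Packing lists of size $s$ yields at most $|P|/s$ pivots. For each list of radius $r$, it identifies a pivot within distance $2r$ of the owner.*

*Proof:* The kept lists are disjoint. A list of radius $r$ shares a member with some kept list, possibly itself, of radius at most $r$. ∎

**Lemma 2.2** *Given a $(q,\lambda)$-net $S$ of $P$, we can compute a $(q,3\lambda+2)$-net of size at most $q$ in $O(|S||P|)$ time. In particular, we can compute a $(q,5)$-net of size at most $q$ in $O(|P|^2)$ time.*

*Proof:* Give each point of $S$ the list of its $\lceil|P|/q\rceil$ nearest elements, and pack these lists. If $B(o,\rho)$ contains at least $|P|/q$ elements, then some point of $S$ within distance $\lambda\rho$ of $o$ owns a list of radius at most $(\lambda+1)\rho$. Now apply Lemma 2.1. For the last claim, note that the points of $P$ form a $(q,1)$-net. ∎

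### 2.1 Algorithm

Let $h$ be the largest integer with $8^h\le t$. Partition $P$ as evenly as possible into $8^h$ *blocks of level $0$*. For $0\le j<h$, form the blocks of level $j+1$ by merging the blocks of level $j$ eight at a time. The only block of level $h$ is $P$.

For each element $x$, let $\Lambda_0(x)$ be the $t$-list of $x$ drawn from its level-$0$ block. For $j=0,\dots,h-1$:

- Call $x$ *active* if $|\Lambda_j(x)|\ge4^j$. For each active $x$, form the sublist of the $4^j$ members of $\Lambda_j(x)$ nearest to $x$. Pack these sublists separately within each level-$j$ block, and let $\pi_j(x)$ be the pivot identified for $x$.
- For each pivot $u$, let $M_j(u)$ be the $t$-list of $u$ drawn from $\pi_j^{-1}(u)$.
- For each pivot $u$, let $N_j(u)$ be the $t$-list of $u$ drawn from the pivots of this iteration that lie in the level-$(j+1)$ block of $u$.
- For each active $x$, let $\Lambda_{j+1}(x)$ be the $t$-list of $x$ drawn from $\bigcup_{v\in N_j(\pi_j(x))}M_j(v)$. For every other $x$, let $\Lambda_{j+1}(x)$ be empty.

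Finally, pack all of the full lists among the $\Lambda_j$, $M_j$, and $N_j$, over all $j$. Output the resulting set $S$ of pivots.

We now bound the running time. The lists $\Lambda_0$ take $O(m^2/t)$ time, since $8^h>t/8$. By induction, $\Lambda_j(x)$ lies within the level-$j$ block of $x$. A level-$(j+1)$ block has at most $2m/8^{h-j-1}$ elements, so by Lemma 2.1 it has at most $2m/(8^{h-j-1}4^j)$ pivots in iteration $j$. The number of pairs examined in computing the lists $N_j$ is therefore at most
$$8^{h-j-1}\left(\frac{2m}{8^{h-j-1}4^j}\right)^2=\frac{32m^2}{8^h2^j}.$$
These quantities sum to $O(m^2/t)$.

The remaining work, including the final packing, takes $O((h+1)m(t^2+\log m))$ time. We have $h+1=O(\log 2t)$ and
$$\log(2t)\log m=O\big(\log^2(2t)+\log^2(m/t)\big)=O(t+m/t).$$
Hence the total time is $O(m^2/t+mt^3)$.

## 3 Analysis of List Refinement

Throughout this section we fix a ball $B(o,\rho)$ containing at least $2t$ elements of $P$. We call a $t$-list *useful* if it is full, its owner is within distance $5\rho$ of $o$, and its radius is at most $10\rho$. The following theorem rests on Lemma 3.3, proved below.

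**Theorem 1** *List refinement runs in $O(m^2/t+mt^3)$ time and returns a set $S$ of at most $m/t$ points. For every ball $B(o,\rho)$ containing at least $2t$ elements of $P$, we have $d(o,S)\le25\rho$.*

*Proof:* The running time was established in Section 2.1. By Lemma 3.3, a useful list takes part in the final packing. Lemma 2.1 then gives $|S|\le m/t$ and $d(o,S)\le5\rho+20\rho$. ∎

The idea behind Lemma 3.3 is as follows. A list loses a nearby candidate only by filling up with nearby elements, and such a list is exactly what we are looking for. If this never happens near $o$, then most elements of the ball discover one another as their blocks merge, and their lists fill up after all.

Let $A_0$ be the set of elements in the ball. For $0\le j<h$, obtain $A_{j+1}$ from $A_j$ by deleting the elements whose level-$j$ block contains fewer than $4^j$ elements of $A_j$.

**Lemma 3.1** $|A_h|\ge t$.

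*Proof:* Step $j$ deletes at most $8^{h-j}(4^j-1)$ elements. This is zero for $j=0$ and at most $t2^{-j}$ for $j\ge1$. ∎

**Lemma 3.2** *Suppose that no $t$-list is useful, and let $0\le j\le h$. If $x$ and $y$, possibly equal, are elements of $A_j$ in the same level-$j$ block, then $y\in\Lambda_j(x)$.*

*Proof:* A $t$-list that omits a candidate at distance at most $10\rho$ from its owner is full and has radius at most $10\rho$. The hypothesis therefore implies:

$(*)$ A $t$-list whose owner is within distance $5\rho$ of $o$ contains every candidate within distance $10\rho$ of the owner.

We use induction on $j$. The case $j=0$ follows from $(*)$. For the induction step, let $x$ and $y$ be elements of $A_{j+1}$ in the same level-$(j+1)$ block.

The level-$j$ block of $x$ contains at least $4^j$ elements of $A_j$. All of them are within distance $2\rho$ of $x$, and by induction all belong to $\Lambda_j(x)$. So $x$ is active, and $d(x,\pi_j(x))\le4\rho$ by Lemma 2.1. The same holds for $y$. Thus $\pi_j(x)$ and $\pi_j(y)$ are within distance $5\rho$ of $o$, and within distance $10\rho$ of each other.

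By $(*)$, we have $\pi_j(y)\in N_j(\pi_j(x))$ and $y\in M_j(\pi_j(y))$. Hence $y$ is a candidate for $\Lambda_{j+1}(x)$, and one more application of $(*)$ shows that it is a member. ∎

**Lemma 3.3** *Some $t$-list is useful.*

*Proof:* Suppose not, and choose $x\in A_h$. By Lemma 3.2, $\Lambda_h(x)$ contains $A_h$. By Lemma 3.1, it is therefore full and equal to $A_h$. Its radius is at most $2\rho$, so it is useful, a contradiction. ∎

## 4 Computing Nets

In this section $P$ is a multiset of $m$ elements and $q$ is a positive integer. Our deterministic construction first uses list refinement to shrink $P$ by a large power of $\Delta$ (Lemma 4.1). We can then afford a slower procedure based on expanders (Lemma 4.2).

**Theorem 2** *For any integer $\Delta\ge\max\{q,2\}$, a $(q,O(1+\log m/\log\Delta))$-net of $P$ of size $O(q)$ can be computed deterministically in $O(m\Delta)$ time.*

*Proof:* Let $c$ be the constant of Lemma 4.2. Set $J=3c$, $t=2\lceil\Delta^{1/3}\rceil$, $q_i=4^iq$, and $P_0=P$. While $i<J$ and $|P_i|\ge4q_it$, obtain $P_{i+1}$ by applying Lemma 4.1 to $P_i$, $q_i$, and $t$. Since $J$ is a constant, this takes $O(m\Delta)$ time.

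Let $i$ be the final index. Any $(q_i,\lambda)$-net of $P_i$ is a $(q,27^J\lambda)$-net of $P$, so it suffices to find a net of $P_i$. There are three cases.

- If $i=J$, then $|P_i|\le m/\Delta^c$. We apply Lemma 4.2 to $P_i$ and $q_i$ with $g=4^J\Delta$, which takes $O(m)$ time.
- If $i<J$ and $|P_i|<2q_i$, we return the points of $P_i$.
- Otherwise $t'=\lfloor|P_i|/(2q_i)\rfloor$ satisfies $1\le t'<2t$. Theorem 1 with parameter $t'$ gives a $(q_i,25)$-net of size at most $|P_i|/t'\le4q_i$ in $O(m\Delta)$ time. ∎

### 4.1 Shrinking the Input

**Lemma 4.1** *Let $t$ be a positive integer with $m\ge4qt$. In $O(m(q+t^3))$ time we can compute a multiset $P'$ of points of $P$ such that $|P'|\le2m/t$ and every $(4q,\lambda)$-net of $P'$ is a $(q,27\lambda)$-net of $P$.*

*Proof:* Partition $P$ into groups of size between $4qt$ and $8qt$. For each group $G$, use Theorem 1 to obtain a set $S_G$ of at most $|G|/t\le8q$ points, and send each element of $G$ to its nearest point of $S_G$. If a point of $S_G$ receives $a$ elements, put $\lceil a/t\rceil$ copies of it in $P'$. The bounds on time and size follow.

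Suppose that $B(o,\rho)$ contains at least $m/q$ elements of $P$. There are at most $m/(4qt)$ groups, so the groups with fewer than $2t$ of these elements account for at most $m/(2q)$ of them. For every other group $G$ we have $d(o,S_G)\le25\rho$, so its elements in the ball travel at most $26\rho$. Hence $B(o,27\rho)$ contains at least $m/(2qt)\ge|P'|/(4q)$ elements of $P'$. ∎

### 4.2 Growing Balls in an Expander

We use two standard facts, both of which can be found in [15].

- For every perfect square $N$, the Margulis–Gabber–Galil graph is an $8$-regular multigraph on $N$ vertices that can be constructed in $O(N)$ time. Its nontrivial eigenvalues have absolute value at most $5\sqrt2<8$.
- Suppose that the nontrivial eigenvalues of a $D$-regular multigraph on $N$ vertices have absolute value at most $\eta D$. View the graph as a symmetric multiset of $DN$ arcs, and let $e(A,A')$ count the arcs from $A$ to $A'$. The expander mixing lemma states that
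$$\left|e(A,A')-\frac{D|A||A'|}{N}\right|\le\eta D\sqrt{|A||A'|}.\tag{1}$$

We combine these facts with the ball-growing technique of Awerbuch [2].

**Lemma 4.2** *There is an absolute integer constant $c$ such that, for any integer $g\ge\max\{q,2\}$, a $(q,O(1+\log m/\log g))$-net of $P$ of size at most $q$ can be computed deterministically in $O(mg^c)$ time.*

*Proof:* Pad $P$ with copies of one of its points until its size is a perfect square $N\le2m$. Let $\eta=1/(20g^3)$. A suitable power of the Margulis–Gabber–Galil graph is a graph on these $N$ elements that satisfies (1) and has degree $D=g^{O(1)}$. The *length* of an arc is the distance between its endpoints.

Let $b=\lceil\eta DN\rceil$, and select the arc lengths of ranks $b,2b,3b,\dots$ in nondecreasing order. There are at most $1/\eta$ of these *thresholds*. For each threshold $r$, let $G_r$ be the subgraph on all $N$ vertices formed by the arcs of length at most $r$. Repeat the following steps until no vertex of $G_r$ remains.

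- Choose a remaining vertex $u$, and let $H_i$ be the set of vertices within $i$ hops of $u$ in the remaining graph.
- Find the least $i\ge0$ with $|H_{i+1}|\le g|H_i|$. Note that $g^i\le N$.
- Delete the *piece* $H_i$. If $|H_i|\ge\eta N$, call the piece *large* and add $u$ to $S$.

The breadth-first search scans only arcs leaving the piece that it deletes, so each threshold takes $O(DN)$ time. Also, $|S|\le\eta^{-2}$.

Suppose that $B(o,\rho)$ contains at least $m/q\ge N/(2g)$ elements of $P$, and let $A$ be the set of these elements. By (1),
$$e(A,A)\ge\left(\frac1{4g^2}-\eta\right)DN=(5g-1)\eta DN\ge(4g+1)\eta DN.$$
These arcs have length at most $2\rho$, and there are at least $b$ of them. So there is a largest threshold $r\le2\rho$. At most $b-1<\eta DN$ arcs have length in $(r,2\rho]$. Hence $G_r$ has more than $4g\eta DN$ arcs inside $A$.

If a piece $H_i$ of $G_r$ is not large, then (1) gives
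$$e(H_i,H_{i+1})\le D|H_i|\,(g\eta+\eta\sqrt g)\le2g\eta D|H_i|.$$
Consider any arc of $G_r$, and let $H_i$ be the first piece that contains one of its endpoints. Either the arc or its reverse runs from $H_i$ to $H_{i+1}$. If $A$ met no large piece, then $G_r$ would thus have at most $4g\eta DN$ arcs inside $A$.

So $A$ meets a large piece, and $d(o,S)\le\rho+2\rho\log_gN$. Finally, we reduce $S$ to at most $q$ points using Lemma 2.2. The total time is $O(mg^c)$ for a suitable constant $c$. ∎

### 4.3 Certifying a Random Net

A net with $\lambda=O(1)$ is easy to find by sampling. The difficulty is to certify it without examining every ball. Our certificate is a proper coloring of an auxiliary graph, which we find by the random-trial method of Morris and Song [18].

**Theorem 3** *There is a randomized algorithm that always returns a $(q,O(1))$-net of $P$ of size $O(q)$. It runs in $O(mq)$ time in expectation and with probability $1-e^{-\Omega(m^{1/4})}$.*

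*Proof:* If $q\ge m^{1/4}$, or if $m$ is below a suitable constant, apply Theorem 2 with $\Delta=\max\{q,2\}$. Otherwise, repeat the following attempt until it succeeds.

- Draw a multiset $Q$ of $s=\lceil\sqrt m\rceil$ independent uniform samples from $P$. Use Lemma 2.2 to compute an $(8q,5)$-net $S$ of $Q$ of size at most $8q$.
- Compute $d(x,S)$ for each element $x$. Say that distinct elements $x$ and $y$ *conflict* if $5d(x,y)<\min\{d(x,S),d(y,S)\}$.
- Color the elements one at a time, using $\chi=\lceil m/q\rceil-1$ colors. A *trial* proposes a uniformly random color for the current element. The color is accepted if its class has fewer than $4q$ members and none of them conflicts with the element. If every element is colored within $6m$ trials in total, return $S$.

An attempt takes $O(mq)$ time.

Suppose that an attempt succeeds, and that $B(o,\rho)$ contains at least $m/q>\chi$ elements. Two of them, $x$ and $y$, share a color and so do not conflict. One of the two is within distance $5d(x,y)\le10\rho$ of $S$. Thus $S$ is a $(q,11)$-net, whatever the random choices were.

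It remains to bound the probability that an attempt fails. Let $\rho_x$ be the distance from $x$ to its $\lceil m/(4q)\rceil$th nearest element. The expected number of samples in $B(x,\rho_x)$ is at least $s/(4q)$. By a Chernoff bound, all $m$ of these balls contain at least $s/(8q)$ samples, except with probability at most $me^{-s/(32q)}\le me^{-m^{1/4}/32}$.

In that event $d(x,S)\le5\rho_x$ for every $x$. So $x$ conflicts only with elements at distance less than $\rho_x$, of which there are fewer than $m/(4q)$. At most $m/(4q)$ classes have $4q$ members, and $\chi\ge3m/(4q)$. Each trial is therefore accepted with probability at least $1/3$, regardless of the earlier trials. By another Chernoff bound, $6m$ trials suffice except with probability at most $e^{-m/4}$. ∎

## 5 A Quadratic-Time Algorithm

The online median algorithm of Mettu and Plaxton [17] takes $O(m^2+m\log R_d)$ time on $m$ points, where $R_d$ is the ratio of the largest distance to the smallest. Here we give a variant that avoids the second term. The greedy descent is from [17]. The simpler value function, and the observation that the descents examine disjoint balls at each radius, are from Dupré la Tour and Saulpic [11]. Since our radii do not form a geometric sequence, we give a complete analysis.

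**Theorem 4** *There is a deterministic $O(1)$-approximate algorithm that runs in $O(m^2)$ time on every instance with $m$ points.*

*Proof:* The algorithm is given in Section 5.1. Lemmas 5.1 and 5.2 bound its ratio, and Lemma 5.3 bounds its running time. ∎

### 5.1 Algorithm

We may assume that $k<m$. Let $\Gamma$ be a set of nonzero interpoint distances with two properties. Any two members differ by a factor of at least $2$, and every nonzero distance differs from some member by a factor of less than $2$. Let $R=\{\gamma/260:\gamma\in\Gamma\}$. Then for every nonzero distance $\delta$ there is an $r\in R$ with
$$130r<\delta<520r.\tag{2}$$

For a point $x$ and a radius $r\in R$, the *value* of the pair $(x,r)$ is $v(x,r)=r^pw(B(x,r))$. This is nondecreasing in $r$. The pair is *free* if $d(x,Z)>130r$, where $Z$ is the current set of centers. Initially $Z$ is empty and all pairs are free. By (2), every point outside $Z$ belongs to a free pair. We perform $k$ rounds, each as follows.

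- Choose a free pair $(x_0,r_0)$ of maximum value. Let $r_0>r_1>\dots>r_\ell$ be the members of $R$ that are at most $r_0$.
- For $j=1,\dots,\ell$, choose $x_j\in B(x_{j-1},4r_{j-1})$ to maximize $v(x_j,r_j)$.
- Add $z=x_\ell$ to $Z$.

The radii at least halve at each step, so $d(x_j,z)\le8r_j$ for all $j$. Let primes denote the quantities of any later round. Since $(x_0',r_0')$ was free when chosen,
$$d(z,z')>122r_0'.\tag{3}$$
In particular, the centers are distinct. It also follows that for any real $r$,
$$d(z,z')\le11(r+r_0')\quad\text{implies}\quad10r_0'<r.\tag{4}$$

### 5.2 Upper and Lower Bounds on Cost

Let $Z$ now denote the output, and fix any $k$-configuration $X$. Let $f$ be the maximum value of a pair that is free at the end. Such a pair was free throughout, so $v(x_0,r_0)\ge f$ in every round. For $o\in X\setminus Z$, let $v_o$ be the maximum value of a pair $(o,r)$ that is free at the end. For $o\in X\cap Z$, let $v_o=0$. In both cases $v_o\le f$.

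**Lemma 5.1** $cost(Z)\le521^p\big(cost(X)+\sum_{o\in X}v_o\big)$.

*Proof:* Consider the points $y$ whose nearest point in $X$ is $o$. If $o\in Z$, then $d(y,Z)\le d(y,X)$. Otherwise, apply (2) to $\delta=d(o,Z)$. The resulting pair $(o,r)$ is free at the end, and $d(y,Z)\le521\max\{d(y,o),r\}$. The points with $d(y,o)\le r$ contribute at most $521^pv_o$ in total. Each of the others contributes at most $521^p$ times its cost under $X$. ∎

**Lemma 5.2** $\sum_{o\in X}v_o\le cost(X)$.

*Proof:* We associate a set $E$ with each round. Either the round *claims* some $o\in X$ and $cost(X,E)\ge v_o$, or it claims nothing and $cost(X,E)\ge f$.

Fix a round with center $z$, and let $Y$ consist of $X$ and the centers of all later rounds. Suppose first that $d(x_j,Y)\le2r_j$ for all $j$. By (2), $2r_\ell$ is less than every nonzero distance. So $z\in Y$, and hence $z\in X$. The round claims $z$, and we let $E=\emptyset$.

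Otherwise, let $j$ be the least index with $d(x_j,Y)>2r_j$, and let $E=B(x_j,r_j)$. Every point of $E$ is at distance more than $r_j$ from $X$, so $cost(X,E)\ge v(x_j,r_j)$. There are three cases.

1. If $j=0$, then $v(x_j,r_j)\ge f$, and the round claims nothing.
2. Suppose that $j>0$ and some later center $z'$ satisfies $d(x_{j-1},z')\le3r_{j-1}$. Then $d(z,z')\le11r_{j-1}$, so $10r_0'<r_{j-1}$ by (4). Thus $r_0'\le r_j$ and $d(x_{j-1},x_0')\le3r_{j-1}+8r_0'\le4r_{j-1}$. By the choice of $x_j$, we have $v(x_j,r_j)\ge v(x_0',r_j)\ge v(x_0',r_0')\ge f$. The round claims nothing.
3. In the remaining case, the minimality of $j$ gives an $o\in X$ with $d(x_{j-1},o)\le2r_{j-1}$, and the round claims $o$. Since $d(o,z)\le10r_{j-1}$, any pair $(o,r)$ that is free at the end has $r<r_{j-1}$, and hence $r\le r_j$. So $v(x_j,r_j)\ge v(o,r_j)\ge v_o$.

No point is claimed twice. Suppose that this round and a later one both claim $o$, so that $d(o,z')\le10r_0'$. If $o=z$, this contradicts (3). Otherwise this round falls under case 3, and $d(z,z')\le10(r_{j-1}+r_0')$. Then (4) gives $d(x_{j-1},z')\le2r_{j-1}+10r_0'\le3r_{j-1}$, so case 2 would have applied.

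The sets $E$ are pairwise disjoint. Suppose that $E$ meets the set $E'$ of a later round. Every point of $E'$ is within distance $9r_0'$ of $z'$, so $d(z,z')\le9(r_j+r_0')$. Then (4) gives $d(x_j,z')\le r_j+9r_0'\le2r_j$, contrary to the choice of $j$.

Since $|X|\le k$, the rounds that claim nothing are at least as numerous as the unclaimed points of $X$. Summing $cost(X,E)$ over the rounds proves the lemma. ∎

### 5.3 Running Time

**Lemma 5.3** *The algorithm of Section 5.1 can be implemented in $O(m^2)$ time.*

*Proof:* We first verify the folklore bound $|\Gamma|\le2m$. Let $\varphi(r)$ be the maximum size of a set of points with pairwise distances at least $r$. Let $\delta=d(x,y)>0$, and take a set attaining $\varphi(2\delta)$. If $x$ and $y$ were both at distance less than $\delta/2$ from this set, their nearest points in it would coincide, giving $d(x,y)<\delta$. So one of them can be added, and $\varphi(\delta/2)>\varphi(2\delta)$. As $\delta$ ranges over every second member of $\Gamma$, the intervals $[\delta/2,2\delta]$ have disjoint interiors. The bound follows because $\varphi$ is monotone with values in $\{1,\dots,m\}$.

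We build $\Gamma$ as a sorted doubly linked list. To *process* a distance, we locate it in the list, insert it if it differs from every member by a factor of at least $2$, and store a pointer to a member within a factor of $2$ of it.

We consider the points one at a time. For a new point $x$, find the nearest earlier point $u$, and process $d(x,u)$ by scanning the list in $O(m)$ time. For any other earlier point $y$, the distance $d(x,y)$ is within a factor of $2$ of $\max\{d(x,u),d(u,y)\}$, for which we already have a pointer. Consecutive members differ by a factor of at least $2$, so $d(x,y)$ can be processed in constant time. Thus $\Gamma$ is built in $O(m^2)$ time.

From the pointer for $d(x,y)$ we find, in constant time, the least $r\in R$ with $d(x,y)\le r$ and the least $r\in R$ with $d(x,y)\le4r$, if they exist. Bucket sorting and prefix sums then give all of the values $v(x,r)$ in $O(m^2)$ time. They also let us enumerate any ball $B(x,4r)$ in time proportional to its size.

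For each point we maintain its distance to $Z$ and its largest free radius. That radius only decreases, so choosing the starting pairs takes $O(mk+m|R|)$ time in all. For a fixed $r\in R$, the balls of radius $4r$ examined in different rounds are disjoint, since a common point would give $d(z,z')\le24r\le24r_0'$, contrary to (3). The descents therefore take $O(m|R|)=O(m^2)$ time in all. ∎

## 6 Arbitrary Weights

We now prove our main result. The algorithm follows the successive sampling scheme of [16] and ends with the extraction step of Guha *et al.* [14]. We make two changes. Nets replace the samples. Also, each iteration removes half of the *points*, namely those that are cheapest to serve, instead of a fraction of the weight. The second change makes the running time independent of the weights.

Let $U_0=U$. While $|U_i|>\sqrt{nk}$:

- Compute a $(12k,\lambda)$-net $S_i$ of $U_i$ of size $O(k)$.
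- Let $C_i$ consist of the $\lceil|U_i|/2\rceil$ points $x\in U_i$ with the smallest values of $w(x)\,d(x,S_i)^p$.
- For each $x\in C_i$, let $\sigma(x)$ be its nearest point in $S_i$. Let $U_{i+1}=U_i\setminus C_i$.

Let $T$ be the number of iterations. Set $C_T=U_T$, and let $\sigma(x)=x$ for $x\in C_T$. Let $V=\sigma(U)$, and give each $u\in V$ the weight $w(\sigma^{-1}(u))$. Apply Theorem 4 to this instance, and output the resulting configuration $Z$. (If $|V|\le k$, let $Z=V$.)

**Theorem 5** *The following hold for every $k$, arbitrary nonnegative weights, and arbitrary metrics.*

*(a) For every integer $\Delta\ge\max\{k,2\}$, there is a deterministic $O((1+\log n/\log\Delta)^p)$-approximate algorithm that runs in $O(n\Delta)$ time.*

*(b) There is a randomized algorithm that is $O(1)$-approximate on every execution. It runs in $O(nk)$ time in expectation and with probability $1-e^{-\Omega(n^{1/8})}$.*

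*Proof:* For (a), compute the nets by Theorem 2 with parameter $12\Delta$, so that $\lambda=O(L)$. For (b), compute them by Theorem 3, so that $\lambda=O(1)$.

Since $|U_i|\le n/2^i$, the loop takes $O(n\Delta)$ time in case (a) and $O(nk)$ expected time in case (b). In case (b) there are $O(\log n)$ calls, each on more than $\sqrt n$ points, so a union bound gives the stated probability. Furthermore,
$$|V|\le\sqrt{nk}+O\big(k(1+\log(n/k))\big)=O(\sqrt{nk}),$$
so the last step takes $O(nk)$ time.

Let $X$ be an optimal $k$-configuration, and let $cost'$ denote cost with respect to the weighted set $V$. Moving each point of $X$ to its nearest point in $V$ at most doubles $d(u,X)$ for every $u\in V$. Hence Theorem 4 gives $cost'(Z)=O(cost'(X))$. The triangle inequality and the bound $(a+b)^p\le2^{p-1}(a^p+b^p)$ give
$$cost(Z)\le2^{p-1}\big(c(\sigma)+cost'(Z)\big),\qquad cost'(X)\le2^{p-1}\big(c(\sigma)+cost(X)\big).$$
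Thus $cost(Z)=O(c(\sigma)+cost(X))$, and the theorem follows from Lemma 6.2 below. ∎

Fix a $k$-configuration $X$. For $i<T$, call a point $x\in U_i$ *$i$-bad* if $d(x,S_i)>(\lambda+1)\,d(x,X)$.

**Lemma 6.1** *Fewer than $|U_i|/12$ points are $i$-bad.*

*Proof:* Otherwise, some $o\in X$ is the nearest center of at least $|U_i|/(12k)$ of the $i$-bad points. Let $x$ be the farthest of these from $o$, and let $\rho=d(x,o)=d(x,X)$. The net property gives $d(o,S_i)\le\lambda\rho$. So $d(x,S_i)\le(\lambda+1)\rho$, a contradiction. ∎

**Lemma 6.2** $c(\sigma)\le8(\lambda+1)^p\,cost(X)$.

*Proof:* Fix $i<T$, and let $\nu_i=\max_{x\in C_i}w(x)\,d(x,S_i)^p$. Since $|U_i|\ge2$, we have $|C_i|\le2|U_i|/3$ and $|C_{i+1}|\ge|U_{i+1}|/2\ge|U_i|/6$. By Lemma 6.1, at least $|U_i|/12$ points of $C_{i+1}$ are not $i$-bad. Each such point $x$ lies in $U_i\setminus C_i$, so
$$\nu_i\le w(x)\,d(x,S_i)^p\le(\lambda+1)^p\,w(x)\,d(x,X)^p.$$
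The contribution of $C_i$ to $c(\sigma)$ is therefore at most
$$\tfrac23|U_i|\,\nu_i\le8(\lambda+1)^p\,cost(X,C_{i+1}).$$
The sets $C_{i+1}$ are disjoint, and $C_T$ contributes nothing to $c(\sigma)$. Summing over $i$ completes the proof. ∎

## 7 A Matching Lower Bound

For $\Delta\ge\log^{\Omega(1)}n$ and $p\le2$, the lower bounds of Costa and Farokhnejad [10] already show that Theorem 5(a) is tight. To cover every $\Delta$, we run Chang's adversary [8] with a larger degree bound and add $k-1$ distant points.

We use the standard existence of bounded-degree expanders of every size (see [15]). That is, there are constants $d_0$ and $\beta>0$ such that, for every $m$, some $m$-vertex graph of maximum degree at most $d_0$ has the following property: each set $A$ of at most $m/2$ vertices has at least $\beta|A|$ neighbors outside $A$.

**Theorem 6** *Let $1\le k<n$, and let $\Delta\ge\max\{k,2\}$ be an integer. Every deterministic algorithm that makes at most $n\Delta$ distance queries has approximation ratio $\Omega((1+\log n/\log\Delta)^p)$, even with unit weights.*

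*Proof:* We may assume that $n$ exceeds a large constant power of $\Delta$, since otherwise the claim is trivial. Designate $k-1$ *remote* points, each at distance $n^2$ from every other point. Let $H$ be an expander as above on the other $m=n-k+1\ge n/2$ points.

The adversary maintains a graph $F$ on these $m$ points, initially equal to $H$. A vertex is *open* if its degree in $F$ is less than $D=d_0+12\Delta$. Let $G$ be the union of $F$ and the complete graph on the open vertices, with all edges of unit length. The adversary answers a query between two vertices with their current distance in $G$, and adds the edges of a shortest path to $F$.

A shortest path has at most one edge with both ends open. So each query adds at most one edge to $F$, and no degree in $F$ ever exceeds $D$. The graph $G$ only loses edges, and it retains every path used in an answer. Hence all answers agree with the shortest-path metric of the final graph $G$, which we take as the instance.

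If the output includes all of the remote points and one further point $z$, we also let the adversary answer the queries between $z$ and every other vertex before fixing the instance. Distances from $z$ are then realized in $F$, where at most $D^{i+1}$ vertices lie within distance $i$ of $z$. So at least half of the vertices are at distance $\Omega(L)$ from $z$, and the output has cost $\Omega(nL^p)$. Any other output has cost at least $n^{2p}$, which is also $\Omega(nL^p)$.

It remains to show that the optimal cost is $O(n)$. At most $n\Delta+m\le3m\Delta$ edges were added to $F$, so at most $m/2$ vertices are not open at the end. Let $A_j$ be the set of vertices at distance at least $j$ in $H$ from the open vertices. Then $|A_1|\le m/2$. For $j\ge1$, the set $A_j$ contains $A_{j+1}$ and all of its neighbors in $H$, so $|A_j|\ge(1+\beta)|A_{j+1}|$. The remote points together with any open vertex therefore have cost at most
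$$m+\sum_{j\ge1}(j+1)^p|A_j|=O(n).\qquad∎$$

## 8 Concluding Remarks

We have shown that a constant-factor approximation to $k$-median or $k$-means can be found without error in $O(nk)$ expected time, with no restriction on $k$, the weights, or the distances. A deterministic algorithm can achieve the same guarantee in $O(nk)$ time exactly when $k=n^{\Omega(1)}$. Our ratios are tight only up to constant factors, and our constants are large, chiefly because of the repeated shrinking in Theorem 2. For general $k$, the best constant ratio attainable in $O(nk)$ time remains open.
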